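# Short proofs of linear diameter and supersaturation for independent transversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a graph of maximum degree $\Delta$ be partitioned into $n$ parts. Cames van Batenburg, Haxell, Kang and Wdowinski proved that the reconfiguration graph of its independent transversals has diameter at most $2n-1$ if the parts have size at least $4\Delta$. They also proved that there are exponentially many independent transversals if the parts have size at least $2\Delta$. We give short proofs of both theorems, with the same constants. The proofs use no outside result, not even Haxell's existence theorem. The diameter bound is obtained under a weaker hypothesis that does not involve degrees.

## 1. Introduction

Throughout, $G$ is a finite graph of maximum degree at most $\Delta$, where $\Delta\ge1$, and $P_1,\dots,P_n$ is a partition of its vertex set. A *transversal* is a set with exactly one vertex in each part. An *independent transversal* (IT) is a transversal that spans no edge. The *reconfiguration graph* has the ITs as its vertices, and two ITs are adjacent if they differ in exactly one part.

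For $I\subseteq[n]$, put $V_I=\bigcup_{i\in I}P_i$. Let $N(S)$ be the set of vertices with a neighbour in $S$. We say that $S$ *dominates* $U$ if $U\subseteq N(S)$; in particular, a vertex does not dominate itself. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$.

### Known results

Haxell [6, 7] proved that an IT exists if all parts have size at least $2\Delta$. For parts of size at least $2\Delta+1$, Buys, Kang and Ozeki [2] proved that the reconfiguration graph is connected, and Hajebi and Haxell [5] proved that its diameter is polynomial for fixed $\Delta$. The two main theorems of Cames van Batenburg, Haxell, Kang and Wdowinski [4] are the following.

**Theorem 1** ([4, Theorem 1]). *If $|P_i|\ge4\Delta$ for all $i$, then the reconfiguration graph has diameter at most $2n-1$.*

**Theorem 2** ([4, Theorems 3 and 15]). *If $2\Delta\le t\le\min_i|P_i|$, then the number of ITs is at least*
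$$t^{-n\Delta/(t-1)}\prod_{i=1}^n|P_i|.$$
*In particular, if all parts have size at least $2\Delta$, then there are at least $(2\Delta)^{\left(1-\frac1{2\Delta-1}\right)\frac n2}$ ITs.*

The bound $2n-1$ is sharp, by examples of Cambie, Cames van Batenburg and Cranston [3].

To our knowledge, the only previous proofs of these theorems are those in [4]. The proof of Theorem 1 there orders the parts by repeated averaging, trims each part according to that order, and applies Haxell's theorem to what remains. The proof of Theorem 2 combines Haxell's theorem, Lindsey's edge-isoperimetric inequality for Hamming graphs [9], and a double count over subsets of the parts.

### What is new

**A self-contained proof of Theorem 1.** We encode two given ITs in a digraph, in such a way that any acyclic transversal of the digraph gives a short path between them. No ordering has to be constructed in advance, and no part is trimmed. The acyclic transversal is found by a short deletion argument (Lemma 4). This argument replaces Haxell's theorem, which it contains as a special case.

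**A stronger diameter theorem.** The same proof gives the following.

**Theorem 3.** *Suppose that, for every nonempty $I\subseteq[n]$, no set of at most $4|I|-2$ vertices of $V_I$ dominates $V_I$. Then the reconfiguration graph has diameter at most $2n-1$.*

This implies Theorem 1, because $4|I|-2$ vertices have fewer than $4\Delta|I|$ neighbours. For comparison, Wdowinski [12] proved connectivity when no $V_I$ is dominated by at most $2|I|$ vertices.

**A pigeonhole proof of Theorem 2.** We repeatedly fix a least popular vertex. This removes both the isoperimetric inequality and the double count.

The other results of [4] are not treated here.

## 2. Acyclic transversals

Our digraphs have no loops, and two opposite arcs form a directed cycle. A vertex set is *acyclic* if it spans no directed cycle. Let $\Gamma(S)$ be the set of vertices that receive an arc from $S$. In a digraph, $S$ *dominates* $U$ if $U\subseteq\Gamma(S)$.

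**Lemma 4.** *Let $H$ be a digraph with vertex partition $P_1,\dots,P_n$. Suppose that, for every nonempty $I\subseteq[n]$, no set of at most $2|I|-2$ vertices of $V_I$ dominates $V_I$. Then $H$ has an acyclic transversal.*

The idea is to delete vertices for as long as the first $n-1$ parts still have an acyclic transversal. A vertex that cannot be deleted lies in all the surviving transversals.

*Proof.* We use induction on $n$, the case $n=0$ being trivial. By induction, the family $\mathcal T$ of acyclic transversals of $P_1,\dots,P_{n-1}$ is nonempty. Say that a vertex set $W$ *forces* a vertex set $Y$ if some member of $\mathcal T$ is disjoint from $W$, and every such member contains $Y$. In that case, let $V(Y)$ be the union of $P_n$ and the $|Y|$ parts that meet $Y$.

Choose sets $W,X,Y$, with $|Y|$ as large as possible, such that
$$W\text{ forces }Y,\qquad X\subseteq V(Y),\qquad |X|\le|Y|,\qquad W\cup Y\subseteq\Gamma(X\cup Y).\tag{1}$$
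(Three empty sets satisfy (1).) The set $V(Y)$ consists of $|Y|+1$ parts, and $X\cup Y$ consists of at most $2|Y|$ of its vertices. So some $x\in V(Y)$ lies outside $\Gamma(X\cup Y)$, and hence outside $W\cup Y$. Enlarge $W$ to a maximal subset $W'$ of $W\cup\Gamma(Y+x)$ that is disjoint from some member of $\mathcal T$, and let $T$ be such a member. Then $Y\subseteq T$.

Suppose that $T$ has a vertex $z\in\Gamma(Y+x)\setminus Y$. Since $z$ cannot be added to $W'$, the set $W'$ forces $Y+z$. Then $W'$, $X+x$, $Y+z$ satisfy (1), contrary to the choice of $Y$. Hence every arc from $Y+x$ to $T$ ends in $Y$. There is no arc from $Y$ to $x$, so no directed cycle in $T+x$ passes through $x$. Thus $T+x$ is acyclic.

If $x$ were in the same part as some $y\in Y$, then $T-y+x$ would be a member of $\mathcal T$ that is disjoint from $W$ and misses $y$, contrary to (1). So $x\in P_n$, and $T+x$ is the required transversal. ∎

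**Corollary 5** (Haxell's theorem). *If $|P_i|\ge2\Delta$ for all $i$, then $G$ has an IT.*

*Proof.* Replace each edge by two opposite arcs, so that the acyclic sets are the independent sets. Any $2|I|-2$ vertices have fewer than $2\Delta|I|\le|V_I|$ neighbours, so Lemma 4 applies. ∎

## 3. The diameter

*Proof of Theorems 1 and 3.* Let $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$ be ITs, with $a_i,b_i\in P_i$. Define a digraph $H$ on the vertices of $G$ as follows. For $u\in P_i$ and $v\notin P_i$,
$$u\to v\quad\Longleftrightarrow\quad v\text{ is adjacent in }G\text{ to at least one of }u,\ a_i,\ b_i.$$
If a set $D\subseteq V_I$ of size at most $2|I|-2$ dominated $V_I$ in $H$, then $D\cup\{a_i,b_i:i\in I\}$, of size at most $4|I|-2$, would dominate $V_I$ in $G$. So by Lemma 4, $H$ has an acyclic transversal $C=\{c_1,\dots,c_n\}$, with $c_i\in P_i$.

Since $C$ is acyclic, we can renumber the parts so that every arc within $C$ goes from a smaller index to a larger one. Then for $j<i$, the vertex $c_j$ is adjacent in $G$ to none of $c_i,a_i,b_i$. Hence all the sets
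$$A_k=\{c_1,\dots,c_k,a_{k+1},\dots,a_n\},\qquad B_k=\{c_1,\dots,c_k,b_{k+1},\dots,b_n\}$$
are ITs. The sequence
$$A=A_0,\ A_1,\ \dots,\ A_{n-1},\ B_{n-1},\ \dots,\ B_1,\ B_0=B$$
has $2n-1$ steps, and each step changes at most one part. ∎

## 4. The number of independent transversals

*Proof of Theorem 2.* Let $\mathcal F_0$ be the family of all ITs, which is nonempty by Corollary 5. For $i=1,\dots,n$ in turn, let $k_i$ be the number of vertices of $P_i$ that occur in members of $\mathcal F_{i-1}$. Among these vertices, let $a_i$ be one that occurs least often, and put $\mathcal F_i=\{T\in\mathcal F_{i-1}:a_i\in T\}$. Then $|\mathcal F_{i-1}|\ge k_i|\mathcal F_i|$, and $\mathcal F_n$ consists of the single IT $A=\{a_1,\dots,a_n\}$. Therefore
$$|\mathcal F_0|\ge k_1k_2\cdots k_n.$$

Write $p_i=|P_i|$. Every $v\in P_i\setminus N(A)$ is counted by $k_i$, because $A-a_i+v\in\mathcal F_{i-1}$. Therefore
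$$\sum_{i=1}^n(p_i-k_i)\le|N(A)|\le n\Delta.$$

The logarithm is concave, $k_i\ge1$ and $p_i\ge t$. So if $k_i<p_i$, the slope of its chord over $[k_i,p_i]$ is at most the slope of its chord over $[1,t]$. This gives
$$\log p_i-\log k_i\le(p_i-k_i)\,\frac{\log t}{t-1},$$
which also holds if $k_i=p_i$. Summing over $i$ and exponentiating, we obtain
$$|\mathcal F_0|\ \ge\ \prod_{i=1}^n k_i\ \ge\ t^{-n\Delta/(t-1)}\prod_{i=1}^n p_i .$$
Taking $t=2\Delta$ gives the last assertion of the theorem. ∎

## 5. Sources of the ideas

Acyclic transversals were studied by Aharoni, Berger and Kfir [1], who obtained Haxell-type existence conditions from bounds on topological connectivity. Lemma 4 is a condition of this kind, and we claim no novelty for its statement. Our contributions are its short proof and its use for reconfiguration.

The sets $X$ and $Y$, and the final exchange of $y$ for $x$, have the same roles as in Haxell's alternating-tree argument [6]. The usual combinatorial proofs of her theorem either run a lexicographic descent over such trees (see [2]) or pass to an edge-minimal counterexample and merge parts (see [8] and [11, Section 7]). Here the deleted set $W$ takes the place of these devices.

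The shape of the path in Section 3, which heads for a common transversal and saves one move in the last part, is taken from [4]. So is the use of the estimate $|N(A)|\le n\Delta$ in Section 4. The pigeonhole step in that section is related to the standard inductive proofs of edge-isoperimetric inequalities, and to a lemma of Paturi, Pudlák and Zane [10] on isolated points in subsets of the cube.
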